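\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Degrees detect discontinuous multiplication]{Degrees detect
discontinuous multiplication in compactly generated homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 54G20; Secondary 54B15, 55Q05}

\begin{abstract}
Using an open set defined by inequalities between mapping degrees and their
indices, we give a short proof of Fabel's theorem that, in every dimension
$Q\geq 1$, the quotient topology can make the $Q$th homotopy group of a path
connected metric compactum compactly generated without making it a
topological group.
\end{abstract}

\maketitle

\section{Introduction}

The elements of $\pi_Q(X,p)$ are the path components of the space $M_Q(X,p)$
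of based maps $S^Q\rightarrow X$, so the group inherits a quotient topology
from the compact open topology of $M_Q(X,p)$.

Multiplication need not be continuous in this topology. Examples with $Q=1$
were found by Brazas \cite{Brazas} and by Fabel \cite{FabHE}, whose space is
the Hawaiian earring. For $Q\geq 2$ the $Q$-dimensional earring does yield a
topological group \cite{Ghane}. Fabel \cite{FabCG} settled all dimensions
with a different space, a convergent fan of segments whose tips carry
shrinking $Q$-spheres.

The proof in \cite{FabCG} shows that a certain countable set of words is
closed in $\pi_Q(X,p)$. To do so it proves that the group is a sequential
space, lifts subsequences of convergent sequences to $M_Q(X,p)$, obtains the
Hausdorff property from an injection into an inverse limit of discrete
groups, and works with reduced words. The related proof by Brazas
\cite{Action} that the $\pi_1$-action can be discontinuous uses a similar
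closed set, and also passes through inverse limits.

We need none of these steps. Each class $g$ has a degree $d_n(g)$ on the
$n$th sphere. Let $U$ consist of the classes $g$ such that, for every $n$,
\begin{quote}
the $n$th term of the sequence $d_1(g),d_2(g),\ldots$ is smaller than the
position of its $n$th nonzero term, if there is one.
\end{quote}
Degrees are locally constant, and near any given map all but finitely many of
these conditions are vacuous. Hence $U$ is an open neighborhood of the
identity. A single product then shows that $U$ contains $V\ast V$ for no
neighborhood $V$ of the identity. We never have to decide whether two words
represent the same class, and no separation axiom for the group is used.

The space and the form of the test products are taken from \cite{FabCG}.
Lemmas \ref{few} and \ref{small} are versions of two geometric observations
made there, and we prove both directly. The new ingredient is the set $U$.
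Explicit neighborhoods in which one coordinate constrains the others are
familiar from direct limits of topological groups \cite[Example 1.2]{TSH},
and Banakh \cite{Banakh} gives general obstructions to continuous
multiplication of a similar doubly indexed kind. No result of these papers
is assumed in our proof of the following.

\begin{theorem}[Fabel \cite{FabCG}]\label{main}
Let $Q\geq 1$ be an integer. There is a compact, path connected metric space
$X$ with a base point $p$ such that $\pi_Q(X,p)$, in the quotient topology,
is compactly generated and has discontinuous multiplication.
\end{theorem}

\subsection{Definitions}

Let $C=[-1,1]^Q$, and write $\|t\|=\max_i|t_i|$ for $t\in C$. Identifying
$S^Q$ with $C/\partial C$, we regard $M_Q(X,p)$ as the space of maps
$(C,\partial C)\rightarrow (X,p)$. When $X$ lies in a Euclidean space, the
compact open topology is given by the \textbf{uniform metric}
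$\rho(f,h)=\max_t|f(t)-h(t)|$.

Write $\Pi(f)=[f]$ for the homotopy class of $f$. A subset $U$ of
$\pi_Q(X,p)$ is open in the \textbf{quotient topology} precisely when
$\Pi^{-1}(U)$ is open. The identity is denoted by $e$, and the product $\ast$
is induced by concatenation in the first coordinate of $C$.

As in \cite{FabCG}, the group is \textbf{compactly generated} if some compact
subset generates it as a group. (The other common meaning of the term is
covered by Remark \ref{kspace}.)

\subsection{Basic properties of $\pi_Q$}

Apart from the definition of $\pi_Q$ and its change of base point
isomorphisms \cite[Section 4.1]{Hatcher}, we use three textbook facts.

\begin{enumerate}
\item[(a)] For an oriented round $Q$-sphere $S$, degree is an isomorphism
$\pi_Q(S)\rightarrow\mathbb{Z}$ \cite[Corollary 4.25]{Hatcher}. Sufficiently
close based maps into $S$ have the same degree, since the straight line
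homotopy between them can be projected radially to $S$.

\item[(b)] The $Q$th homotopy group of a finite wedge of $Q$-spheres is
generated by the inclusions of the spheres
\cite[Examples 1.21 and 4.26]{Hatcher}.

\item[(c)] Collapsing a contractible subcomplex of a CW complex to a point is
a homotopy equivalence \cite[Proposition 0.17]{Hatcher}.
\end{enumerate}

\section{Main result}

Fix $Q\geq 1$. In $\mathbb{R}^{Q+1}$ let $p$ be the origin, and put
$w=(0,1,0,\ldots,0)$ and $w_n=(\frac1n,1,0,\ldots,0)$ for $n\geq 1$. Consider
the segments $L=[p,w]$ and $L_n=[p,w_n]$. Let $S_n$ be the round $Q$-sphere
of radius $10^{-n}$ centered at $w_n+10^{-n}w$, with either orientation. It
touches $L_n$ only at $w_n$. Fabel's space is
\[
X=L\cup T_1\cup T_2\cup\cdots,\qquad\text{where } T_n=L_n\cup S_n .
\]
Any two of the sets $L,T_1,T_2,\ldots$ meet only at $p$. Since
$T_n\rightarrow L$ in the Hausdorff metric, the union of $L$ with any
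collection of the $T_n$ is compact. Thus $X$ is a path connected metric
compactum, and each $T_n\setminus\{p\}$ is both open and closed in
$X\setminus\{p\}$. Moreover
\begin{equation}\label{dist}
|z-p|\geq 1\quad\text{and}\quad |z-w|\leq 2/n\qquad\text{for all }z\in S_n .
\end{equation}

Write $M=M_Q(X,p)$ and $G=\pi_Q(X,p)$. The retraction
$R_n:X\rightarrow S_n$ which sends $X\setminus S_n$ to $w_n$ gives a
homomorphism
\[
d_n:G\rightarrow\mathbb{Z},\qquad d_n[f]=\deg(R_n\circ f).
\]
By (a), the function $f\mapsto d_n[f]$ is locally constant on $M$. It
vanishes whenever the image of $f$ misses $S_n$.

For $k\in\mathbb{Z}$ choose $u_{n,k}:(C,\partial C)\rightarrow(S_n,w_n)$ of
degree $k$, and move its base point to $p$ along $L_n$ by setting
\[
\alpha_{n,k}(t)=
\begin{cases}
u_{n,k}(2t) & \text{if }\|t\|\leq 1/2,\\
(2-2\|t\|)\,w_n & \text{if }\|t\|\geq 1/2.
\end{cases}
\]
Let $x_n=[\alpha_{n,1}]$. Change of base point is a homomorphism, so
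$[\alpha_{n,k}]=x_n^k$. By construction $d_n(x_n)=1$, and $d_i(x_n)=0$ for
$i\neq n$.

\begin{lemma}\label{few}
For each $f\in M$ there is an integer $m\geq 1$ such that the image of every
$h\in M$ with $\rho(f,h)<1/3$ meets at most $m$ of the spheres $S_n$.
\end{lemma}

\begin{proof}
Cut $C$ into finitely many subcubes, say $m$, whose images under $f$ have
diameter less than $1/3$. For each subcube $B$, the set $h(B)$ is connected
and has diameter less than $1$. If it meets $S_n$, then it misses $p$ by
\eqref{dist}, and so it lies in $T_n\setminus\{p\}$. Hence each of the $m$
sets $h(B)$ meets at most one sphere.
\end{proof}

\begin{lemma}\label{small}
Suppose $V\subset G$ is an open neighborhood of $e$ and $r\geq 1$. Then there
is $N$ such that $x_{n_1}^{k_1}\ast\cdots\ast x_{n_r}^{k_r}\in V$ for all
$n_1,\ldots,n_r\geq N$ and all integers $k_1,\ldots,k_r$.
\end{lemma}

\begin{proof}
Let $\alpha(t)=\min\{1,2-2\|t\|\}\,w$. By \eqref{dist} we have
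$\rho(\alpha_{n,k},\alpha)\leq 2/n$ for every $k$. The concatenation $\beta$
of $r$ copies of $\alpha$ takes values in the segment $L$, so $[\beta]=e$.
Hence $\Pi^{-1}(V)$ contains a ball of some radius $\varepsilon>0$ about
$\beta$. If $N>2/\varepsilon$ and every $n_i\geq N$, then the corresponding
concatenation of $\alpha_{n_1,k_1},\ldots,\alpha_{n_r,k_r}$ lies in this
ball.
\end{proof}

\begin{lemma}\label{gen}
The set $\{e,x_1,x_2,\ldots\}$ is compact and generates $G$.
\end{lemma}

\begin{proof}
Lemma \ref{small} with $r=1$ shows that $x_n\rightarrow e$, so the set is
compact.

Let $f\in M$. By Lemma \ref{few} there is $N$ such that $f$ takes values in
$Y\cup F$, where $Y=T_1\cup\cdots\cup T_N$ and
$F=L\cup L_{N+1}\cup L_{N+2}\cup\cdots$. These two compact sets meet only at
$p$. Shrinking $F$ linearly to $p$ while fixing $Y$ therefore deforms $f$
into $Y$. Collapsing the tree $L_1\cup\cdots\cup L_N$ turns $Y$ into the
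wedge of $S_1,\ldots,S_N$, so by (b) and (c) the classes of
$\alpha_{1,1},\ldots,\alpha_{N,1}$ generate $\pi_Q(Y,p)$. Thus $[f]$ lies in
the subgroup generated by $x_1,\ldots,x_N$.
\end{proof}

Together with Lemma \ref{gen}, the next result proves Theorem \ref{main}.

\begin{theorem}\label{disc}
There is an open set $U\subset G$ with $e\in U$ such that
$V\ast V\not\subset U$ for every open neighborhood $V$ of $e$. In other
words, multiplication in $G$ is discontinuous at $(e,e)$.
\end{theorem}

\begin{proof}
For $g\in G$ let $j_n(g)$ be the $n$th smallest index $i$ with
$d_i(g)\neq 0$. If there are fewer than $n$ such indices, let
$j_n(g)=\infty$. Define
\[
U=\{g\in G:\ d_n(g)<j_n(g)\text{ for all }n\geq 1\}.
\]
Clearly $e\in U$.

To see that $U$ is open, suppose $[f]\in U$. Take $m$ from Lemma \ref{few},
and let $K=\max\{m,d_1[f],\ldots,d_m[f]\}$. Every $h\in M$ sufficiently close
to $f$ meets at most $m$ spheres and satisfies $d_i[h]=d_i[f]$ for all
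$i\leq K$. For $n>m$ the first property gives $j_n[h]=\infty$. For $n\leq m$,
the inequality $d_n(g)<j_n(g)$ says that fewer than $n$ of the numbers
$d_i(g)$ with $1\leq i\leq d_n(g)$ are nonzero. By the second property this
statement passes from $g=[f]$ to $g=[h]$. Hence $[h]\in U$, and so
$\Pi^{-1}(U)$ is open.

Now let $V$ be an open neighborhood of $e$. Lemma \ref{small} with $r=1$
gives an $n$ such that $V$ contains every power of $x_n$. The same lemma with
$r=n$ gives an $N\geq n$ such that $V$ contains
$v=x_{N+1}\ast\cdots\ast x_{N+n}$. Thus $g=x_n^{N+n}\ast v$ belongs to
$V\ast V$. But $d_{N+1}(g)=\cdots=d_{N+n}(g)=1$, so
\[
j_n(g)\leq N+n=d_n(g),
\]
and $g\notin U$.
\end{proof}

\begin{remark}\label{kspace}
Although this was not needed above, $G$ is also compactly generated in the
sense of being a Hausdorff $k$-space. It is a $k$-space because it is a
quotient of the metric space $M$. Given distinct $g,g'\in G$, the proof of
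Lemma \ref{gen} represents both by maps into some $Y=T_1\cup\cdots\cup T_N$.
If $R:X\rightarrow Y$ is the retraction sending $X\setminus Y$ to $p$, it
follows that $R_\ast(g)\neq R_\ast(g')$. Sufficiently close based maps into
the compact polyhedron $Y$ are based homotopic, so the fibers of $R_\ast$ are
open. Two of these fibers separate $g$ from $g'$.
\end{remark}

\end{document}
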